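# Beyond upwards closure: first-order dependencies in team semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galliani proved that upwards closed first-order dependencies and constancy atoms do not increase the expressive power of first-order sentences under team semantics. We extend this theorem to a strictly more expressive class, the *locally upwards closed* dependencies. This refutes Galliani's 2019 conjecture on strongly first-order dependencies. Among relativizable Boolean combinations of upwards closed dependencies, our condition is also necessary. We then show that the theorem has no largest extension: two strongly first-order dependencies can together exceed first-order logic. Finally, being strongly first order is $\Pi^0_2$-hard, so it has no effective syntactic characterization.

## 1. Background and results

We use lax team semantics as in [1]. Formulas are in negation normal form, and structures have at least two elements.

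An $n$-ary *dependency* $D$ is an isomorphism-closed class of structures $(A,R)$ with $R\subseteq A^n$. It is *first order* if a first-order sentence defines it. For a structure $\mathfrak M$ with domain $M$ and a team $X$:

- $\mathfrak M\models_X D\bar y$ iff $(M,X(\bar y))\in D$.
- For a unary predicate $P$, $\mathfrak M\models_X D^P\bar y$ iff $X(\bar y)\subseteq P^n$ and $(P,X(\bar y))\in D$.
- $\mathfrak M\models_X\varphi\sqcup\psi$ iff $\mathfrak M\models_X\varphi$ or $\mathfrak M\models_X\psi$.

A family $\mathcal D$ is *strongly first order* if every sentence of $\mathrm{FO}(\mathcal D)$ is equivalent to a first-order sentence. A dependency $D$ is *relativizable* if every sentence of $\mathrm{FO}(D^P)$ is equivalent to one of $\mathrm{FO}(D)$. This holds whenever $D$ is *domain independent*, meaning that membership of $(A,R)$ in $D$ depends only on $R$.

### Previous results

Let $\mathcal D^\uparrow$ be the family of first-order upwards closed dependencies. Galliani [1] proved that $\mathcal D^\uparrow$ together with the constancy atoms $=\!(\cdot)$ is strongly first order, and asked for necessary and sufficient conditions. He later showed that $\sqcup$ can be added, and posed the following [3, Conjecture 2].

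> **Conjecture.** Every strongly first-order dependency is definable in $\mathrm{FO}(\mathcal D^\uparrow,=\!(\cdot),\sqcup)$.

He characterized the strongly first-order dependencies in these cases:

- relativizable downwards closed dependencies [2];
- relativizable non-jumping dependencies [3];
- relativizable dependencies whose complements are also strongly first order [4];
- domain-independent union-closed dependencies [5];
- domain-independent disjunctive embedded dependencies [6].

In the last case he also proved that individually strongly first-order dependencies are jointly so. The same paper raises the problem of a general, effective classification. To my knowledge, no strongly first-order dependency outside the conjectured class was known.

### New results

Throughout, a relation is *definable* in a structure if it is first-order definable there with parameters.

**Definition.** Let $D$ be $n$-ary and $R\subseteq M^n$. An *anchor* for $R$ in $\mathfrak M$ is a definable $B\supseteq R$ such that $(M,S)\in D$ for every *definable* $S$ with $R\subseteq S\subseteq B$. We call $D$ *locally upwards closed* if, in every structure $\mathfrak M$ of any signature, every $R$ with $(M,R)\in D$ has an anchor. The relation $R$ need not be definable.

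Let $\mathcal L$ be the family of all first-order locally upwards closed dependencies.

Call $\mathcal D$ *fully first order* if the following holds. For every formula $\varphi(\bar x)$ of $\mathrm{FO}(\mathcal D)$, where we also allow $\sqcup$ and relativized atoms, there is a first-order sentence $\varphi^*$ such that
$$\mathfrak M\models_X\varphi\iff(\mathfrak M,X(\bar x))\models\varphi^*$$
for all $\mathfrak M$ and $X$. We call $\varphi^*$ a *translation* of $\varphi$. Such a family is strongly first order, and its members are relativizable.

A *2-cycle* of a binary relation $R$ is a two-element set $\{a,b\}$ with $(a,b),(b,a)\in R$. Let $D_{\ne1}$ be the domain-independent dependency "the number of 2-cycles is not exactly one".

**Theorem 1.** The family $\mathcal L$ is fully first order. It contains every dependency definable in $\mathrm{FO}(\mathcal D^\uparrow,=\!(\cdot),\sqcup)$. It also contains $D_{\neq1}$, which is not definable in that logic. Hence the Conjecture is false.

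**Theorem 2.** Let $D$ be a finite Boolean combination of $n$-ary upwards closed dependencies. The following are equivalent.

1. $D$ is strongly first order and relativizable.
2. $D$ is first order, and the single sentence $\Psi_D:=\forall u\,\exists\bar x\,(Hu\bar x\wedge D^P\bar x)$ is equivalent to a first-order sentence.
3. $D\in\mathcal L$.
4. $D$ is first order, and whenever $R\subseteq S\subseteq A^n$ and $(A,R)\in D$, some $G$ definable in $(A,S)$ satisfies $R\subseteq G\subseteq S$ and $(A,G)\in D$.

The class in Theorem 2 includes all upwards closed and all downwards closed dependencies.

**Theorem 3.** There are dependencies $D,D'$ such that $\mathcal L\cup\{D\}$ and $\mathcal L\cup\{D'\}$ are fully first order, but $\{D,D'\}$ is not strongly first order. Consequently, no strongly first-order family defines all strongly first-order dependencies, even with the help of $\sqcup$.

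Thus the Conjecture cannot be repaired by replacing its basic atoms with any other strongly first-order family.

**Theorem 4.** For some fixed arity, the set of first-order sentences that define strongly first-order dependencies is $\Pi^0_2$-hard. Consequently, no recursively enumerable set of first-order sentences defines exactly the strongly first-order dependencies. Both statements also hold for "strongly first order and relativizable".

The dependencies constructed for Theorems 3 and 4 are not domain independent, and the proofs use infinite structures. I do not claim these two theorems for domain-independent dependencies or over finite structures.

### Standard facts used

**(F1)** Every structure in a finite signature is elementarily equivalent to a countable, possibly finite, recursively saturated one. Recursive saturation passes to reducts and definable substructures. In a countable recursively saturated structure, every finite partial elementary map extends to an automorphism [7, §2.4].

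**(F2)** The set of subtrees of $\omega^{<\omega}$ with an infinite branch is not Borel [8, Theorem 27.1].

**(F3)** (Craig and Vaught [9], strengthening a theorem of Kleene.) Suppose a recursively axiomatized theory in a finite signature has only infinite models. Then its models are exactly the reducts of the models of a single sentence with additional predicates.

## 2. Traces and anchors

All connectives and quantifiers distribute over $\sqcup$ [3, proof of Proposition 14]. So every formula is equivalent to a $\sqcup$-disjunction of $\sqcup$-free formulas, and it suffices to translate the latter.

Fix a $\sqcup$-free formula $\varphi(\bar x)$ and work in its finite signature. By locality we may take teams with domain $\bar x$, which we identify with relations.

Let $\alpha_1,\dots,\alpha_k$ be the occurrences of dependency atoms in $\varphi$. Say that $\alpha_i$ applies the $n_i$-ary dependency $D_i$ to $\bar y_i$. Put $A_i=P$ if $\alpha_i$ is relativized to $P$, and $A_i=M$ otherwise. A relation $R$ is *good* for $\alpha_i$ if $R\subseteq A_i^{n_i}$ and $(A_i,R)\in D_i$.

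An *evaluation on $X$* assigns a team $X_\psi$ to each subformula occurrence $\psi$ so that $X_\varphi=X$ and:

- if $\psi$ is a first-order literal, every member of $X_\psi$ satisfies it;
- if $\psi=\psi_1\wedge\psi_2$, then $X_{\psi_1}=X_{\psi_2}=X_\psi$;
- if $\psi=\psi_1\vee\psi_2$, then $X_{\psi_1}\cup X_{\psi_2}=X_\psi$;
- if $\psi=\forall v\,\theta$, then $X_\theta=X_\psi[M/v]$;
- if $\psi=\exists v\,\theta$, then $X_\theta=X_\psi[F/v]$ for some $F:X_\psi\to\mathcal P(M)\setminus\{\emptyset\}$.

No condition is imposed at dependency atoms. The *trace* of the evaluation is $\bar R=(X_{\alpha_i}(\bar y_i))_{i\le k}$. It is *good* if all its components are good. By the semantic rules, $\mathfrak M\models_X\varphi$ iff there is a good trace on $X$.

Unions and inclusions of tuples of relations are taken componentwise. Let $\psi[\bar B]$ be the first-order formula obtained from $\psi$ by replacing each $\alpha_i$ with $B_i\bar y_i$. This refines the flattening used in [1].

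**Lemma 5.**

(a) The union of a trace on $X$ and a trace on $Y$ is a trace on $X\cup Y$. Automorphisms of $(\mathfrak M,X)$ map traces on $X$ to traces on $X$.

(b) Some trace on $X$ is contained in $\bar B$ iff every member of $X$ satisfies $\varphi[\bar B]$. In that case there is a greatest such trace $I(\bar B)$. It is defined in $(\mathfrak M,X,\bar B)$ by first-order formulas depending only on $\varphi$.

*Proof.* For (a), take unions or images of the teams at each subformula occurrence.

For (b), consider any evaluation with trace contained in $\bar B$. By induction from the atoms upwards, every member of $X_\psi$ satisfies $\psi[\bar B]$. This proves one direction.

Conversely, suppose every member of $X$ satisfies $\varphi[\bar B]$. Define teams $Z_\psi$ from the root downwards, starting with $Z_\varphi=X$. At conjunctions and universal quantifiers there is no choice. In the other two cases put
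$$Z_{\psi_j}=\{s\in Z_\psi:s\models\psi_j[\bar B]\}\quad\text{if }\psi=\psi_1\vee\psi_2,$$
$$Z_\theta=\{s\in Z_\psi[M/v]:s\models\theta[\bar B]\}\quad\text{if }\psi=\exists v\,\theta.$$
Inductively, every member of $Z_\psi$ satisfies $\psi[\bar B]$. Hence this is an evaluation with trace contained in $\bar B$, and its teams are uniformly definable. By the first paragraph and induction from the root, every evaluation on $X$ with trace contained in $\bar B$ satisfies $X_\psi\subseteq Z_\psi$ for all $\psi$. ∎

An anchor for $R\subseteq A_i^{n_i}$ at the occurrence $\alpha_i$ means a definable $B\supseteq R$ such that every definable $S$ with $R\subseteq S\subseteq B$ is good for $\alpha_i$.

If $D_i\in\mathcal L$, every good relation has such an anchor, even if $\alpha_i$ is relativized. To see this, apply the definition of $\mathcal L$ to the structure on $A_i$ whose relations are all the relations on $A_i$ definable in the ambient structure.

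**Lemma 6.** Assume all $D_i$ are first order. Suppose that whenever $(\mathfrak M,X,\bar R)$ is countable and recursively saturated, with $\bar R$ a good trace on $X$, there is a trace $\bar R'$ on $X$ whose components all have anchors in $(\mathfrak M,X)$. Then $\varphi$ has a translation.

*Proof.* In the situation described, let $\bar B$ be the tuple of anchors. The trace $I(\bar B)$ is definable in $(\mathfrak M,X)$, and $\bar R'\subseteq I(\bar B)\subseteq\bar B$. So it is a definable good trace.

By Lemma 5(b), "$\bar R$ is a good trace on $X$" is first order: it says that $I(\bar R)$ exists, equals $\bar R$, and is good. For each tuple $\bar\beta$ of formulas in the signature of $(\mathfrak M,X)$, let $\chi_{\bar\beta}$ be the sentence saying that, for some parameters, $\bar\beta$ defines a good trace on $X$.

By the first paragraph and (F1), the theory
$$\{\bar R\text{ is a good trace on }X\}\cup\{\neg\chi_{\bar\beta}:\text{all }\bar\beta\}$$
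has no model. By compactness, the existence of a good trace implies a finite disjunction of sentences $\chi_{\bar\beta}$. Each of these implies the existence of a good trace. That disjunction is therefore a translation of $\varphi$. ∎

## 3. Proof of Theorem 1

Lemma 6, with $\bar R'=\bar R$, shows that $\mathcal L$ is fully first order. The family $\mathcal L$ contains $\mathcal D^\uparrow$, with anchor $M^n$. It contains the constancy atoms, with anchor $R$.

**Claim.** If $\varphi\in\mathrm{FO}(\mathcal D^\uparrow,=\!(\cdot),\sqcup)$ and $\mathfrak M\models_X\varphi$, there is a team $Z\supseteq X$, definable in $\mathfrak M$, such that *every* $Y$ with $X\subseteq Y\subseteq Z$ satisfies $\varphi$.

*Proof of the Claim.* Passing to a $\sqcup$-disjunct, assume that $\varphi$ is $\sqcup$-free. Let $\bar R$ be a good trace on $X$. Put $B_i=R_i$ at constancy atoms and $B_i=M^{n_i}$ at the other atoms. Let $Z$ be the set of assignments satisfying $\varphi[\bar B]$. It is definable in $\mathfrak M$ and contains $X$.

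If $X\subseteq Y\subseteq Z$, Lemma 5(b) gives a trace on $Y$ contained in $\bar B$. Its union with $\bar R$ is a trace on $Y$ lying between $\bar R$ and $\bar B$, so it is good. ∎

It follows that every dependency definable in this logic is locally upwards closed. It is also first order, by the translation. Hence it belongs to $\mathcal L$.

**The dependency $D_{\ne1}$ belongs to $\mathcal L$.** It is clearly first order. Let $(M,R)\in D_{\ne1}$, and suppose $M^2$ is not an anchor for $R$ in $\mathfrak M$. Then some definable $S\supseteq R$ has exactly one 2-cycle. So $R$ has at most one 2-cycle, and therefore none. Thus $R$ omits an edge $e$ of the 2-cycle of $S$. No subset of $S\setminus\{e\}$ has a 2-cycle, so $S\setminus\{e\}$ is an anchor.

**It is not definable in $\mathrm{FO}(\mathcal D^\uparrow,=\!(\cdot),\sqcup)$.** Let $\mathfrak M$ be the set $\mathbb N$ with empty signature. The team $X=\{(a,b):a<b\}$ satisfies $D_{\ne1}$. Let $Z\supseteq X$ be definable in $\mathfrak M$, and choose $a<b$ outside its parameters. The transposition of $a$ and $b$ preserves $Z$, so $(b,a)\in Z$. But $X\cup\{(b,a)\}$ has exactly one 2-cycle. Hence the conclusion of the Claim fails for $D_{\ne1}$. ∎

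## 4. Proof of Theorem 2

Over a given domain $A$, call $R$ *good* if $(A,R)\in D$. Consider this weakening of condition 4:

> $(*)$ If $R\subseteq S\subseteq A^n$ and $R$ is good, there are $C$ definable in $(A,S)$ and a good $Y$ with $R\subseteq C\subseteq Y\subseteq S$.

The next lemma holds for every dependency. Its Baire category step is in the style of the definability theorems of Chang–Makkai, Kueker and Reyes.

**Lemma 7.** Condition 2 implies $(*)$.

*Proof.* We may assume that $A$ is infinite and $R\neq\emptyset$, since otherwise $C=Y=R$ works.

Write $H_u=\{\bar x:Hu\bar x\}$. The sentence $\Psi_D$ says that some relation, good over $P$, is contained in $\bigcup_uH_u$ and meets every $H_u$.

Let $(Y_u)_{u\in U}$ enumerate all good subsets of $S$, with $U$ disjoint from $A$. Form a structure $\mathfrak N$ on $A\cup U$ with the relations $P=A$, $R$, $S$, $\{(u,\bar x):u\in U,\ \bar x\in Y_u\}$, and $H$, where
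$$H_u=S\quad(u\in A),\qquad H_u=S\setminus Y_u\quad(u\in U).$$
With $H$ of this form, $\Psi_D$ says that some nonempty good subset of $S$ is contained in no $Y_u$. So $\Psi_D$ is false in $\mathfrak N$.

Take a countable recursively saturated $\mathfrak N'\equiv\mathfrak N$, and mark its data with primes. Since $D$ is first order, $R'$ and all $Y'_u$ are good subsets of $S'$. Since $\Psi_D$ is equivalent to a first-order sentence, it is false in $\mathfrak N'$. Thus:

> $(\dagger)$ Every nonempty good subset of $S'$ is contained in some $Y'_u$ with $u\in U'$.

For $g$ in the Polish group $\mathrm{Aut}(A',S')$, the relation $gR'$ is a nonempty good subset of $S'$. So the countably many closed sets $\{g:gR'\subseteq Y'_u\}$ cover this group. By the Baire category theorem, there are $u\in U'$, an automorphism $g_0$ and a finite tuple $\bar a$ from $A'$ such that, with $\bar b=g_0\bar a$,
$$g\bar a=\bar b\ \Longrightarrow\ gR'\subseteq Y'_u.\tag{1}$$

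Below, $\psi(\bar z,\bar w)$ ranges over formulas in the signature $\{S\}$, evaluated in $(A',S')$. We claim that for some $\psi$,
$$R'\subseteq\psi(\cdot,\bar a)\quad\text{and}\quad\psi(\cdot,\bar b)\subseteq Y'_u.\tag{2}$$
Suppose not. The formulas satisfying the first inclusion are closed under conjunction. Hence the recursive type
$$\{\bar z\in (A')^n\setminus Y'_u\}\ \cup\ \{(R'\subseteq\psi(\cdot,\bar a))\to\psi(\bar z,\bar b):\text{all }\psi\}$$
is finitely satisfiable in $\mathfrak N'$. Let $\bar t$ realize it.

Any $\psi$ true of $(\bar t,\bar b)$ is true of $(\bar r,\bar a)$ for some $\bar r\in R'$, since otherwise $\neg\psi$ would contradict the choice of $\bar t$. Hence the recursive type
$$\{\bar z\in R'\}\cup\{\psi(\bar z,\bar a)\leftrightarrow\psi(\bar t,\bar b):\text{all }\psi\}$$
is also finitely satisfiable. Let $\bar r$ realize it. By (F1), an automorphism of $(A',S')$ maps $(\bar r,\bar a)$ to $(\bar t,\bar b)$. Now (1) gives $\bar t\in Y'_u$, a contradiction. This proves (2).

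By (2), $R'\subseteq\psi(\cdot,\bar a)\subseteq g_0^{-1}Y'_u$. The last relation is a nonempty good subset of $S'$, so by $(\dagger)$ it is contained in some $Y'_v$. Thus $\mathfrak N'$ satisfies the first-order sentence
$$\exists\bar w\in P\ \exists v\notin P\ \big(R\subseteq\psi(\cdot,\bar w)\subseteq Y_v\big),$$
where $\psi$ is evaluated in $(P,S)$. So does $\mathfrak N$, which proves $(*)$. ∎

*Proof of Theorem 2.* If 1 holds, then $D$ is first order, because it is defined by the $\mathrm{FO}(D)$ sentence $\forall\bar x(\neg R\bar x\vee(R\bar x\wedge D\bar x))$. So 1 implies 2.

Condition 3 implies 1 by Theorem 1. It also implies 4: take an anchor $B$ for $R$ in $(A,S)$ and put $G=B\cap S$.

Each of 2 and 4 implies that $D$ is first order and satisfies $(*)$. It remains to derive 3 from this.

Suppose a good $R$ has no anchor in some $\mathfrak M$. Put $C_0=M^n$. Given a definable $C_m\supseteq R$, there is a definable $S_m$ that is not good and satisfies $R\subseteq S_m\subseteq C_m$. By $(*)$, there are a definable $C_{m+1}$ and a good $Y_m$ with $R\subseteq C_{m+1}\subseteq Y_m\subseteq S_m$. So membership in $D$ alternates forever along
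$$S_0\supseteq Y_0\supseteq S_1\supseteq Y_1\supseteq\cdots.$$
But membership in an upwards closed dependency is eventually constant along a descending sequence. The same then holds for any finite Boolean combination of such dependencies. This is a contradiction. ∎

**Example.** Let $\chi(\bar z)$ be quantifier-free and positive in $R$, and let $F\subseteq\mathbb N$ be finite. Then "the number of tuples satisfying $\chi$ is not in $F$" belongs to $\mathcal L$. For instance, $\chi$ may describe a violation of a functional dependency.

Indeed, this is a Boolean combination of the upwards closed conditions "at least $m$ tuples satisfy $\chi$". To check condition 4, take $G=S$ if $S$ is good. Otherwise the tuples satisfying $\chi$ in $(A,S)$ use only a finite set $A_0$ of elements. Then $G=S\setminus(A_0^n\setminus R)$ has exactly the same $\chi$-tuples as $R$.

## 5. Dependencies on trees

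### Sections and shapes

A *levelled tree* is a structure $(A,\le,\sim)$ satisfying these first-order axioms:

- $\le$ is a partial order in which the elements below any given element form a chain.
- $\sim$ is an equivalence relation whose classes, called *levels*, are antichains.
- Any two levels are comparable under $\preceq$, where $L\preceq L'$ means that every $x\in L'$ is $\ge$ some element of $L$.

That element of $L$ is unique, and we denote it by $x|L$. If $L\preceq L'$ and $y\in L$ is comparable with $x\in L'$, then $y=x|L$.

A *branch* is a chain $b$ meeting every level. Write $b(L)$ for its node on $L$. Branches that agree on a level agree on all lower levels. Hence finitely many distinct branches have pairwise distinct nodes on all sufficiently high levels.

A *section* of $J\subseteq A$ is a nonempty $W\subseteq J$, contained in one level, such that every element of $J$ is comparable with an element of $W$.

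Let $W$ be a finite subset of a level $L$. Each level $K\preceq L$ induces a partition of $W$ into the fibres of $x\mapsto x|K$. These partitions form a chain under refinement, so at most one has any given number of blocks.

For $c\ge2$, say that $W$ has *shape $c$* if $|W|=c+2$ and, for some two-element $V\subset W$, both
$$\{V,\ W\setminus V\}\qquad\text{and}\qquad\{V\}\cup\{\{w\}:w\in W\setminus V\}$$
are induced partitions. Informally, there is first a split in two, then one side splits into $c$ nodes, and only then does the other side split.

**Lemma 8.** No set has sections of two different shapes.

*Proof.* Let $W\subseteq L$ and $W'\subseteq L'$ be sections of the same set, of shapes $c$ and $c'$, with $L\preceq L'$. Every element of either is comparable with an element of the other. So $x\mapsto x|L$ maps $W'$ onto $W$, and $c\le c'$.

Suppose $c<c'$, and let $V'$ be the distinguished pair of $W'$. The partition of $W'$ induced by $L$ has $c+2\le c'+1$ blocks. It is therefore equal to or coarser than the one with $c'+1$ blocks. So $V'$ maps to a single element of $W$.

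Let $K\preceq L$ induce the two-block partition of $W$. It also induces a two-block partition of $W'$, necessarily $\{V',W'\setminus V'\}$. The blocks in $W$ are the images of these blocks, so one is a singleton. But their sizes are $2$ and $c\ge2$, a contradiction. ∎

### The dependencies $D_\Gamma$

A *tree sentence* is a first-order sentence $\Gamma$ that implies the levelled tree axioms, in a finite relational signature $\{E_1,\dots,E_q\}$ containing binary symbols $\le,\sim,\varepsilon$.

In a model of $\Gamma$, a set is *listed* if it equals $\{x:x\mathrel\varepsilon w\}$ for some element $w$. Let $\mathrm{List}_c$ be the first-order sentence "every set of shape $c$ is listed".

Consider relations $R$ on a set $A$ with coordinates
$$(\bar t_1,y_1,z_1,\dots,\bar t_q,y_q,z_q,x),$$
where $\bar t_j$ has the arity of $E_j$. Define:

- $E_j^+(R)$, the set of $\bar t_j$-values of tuples in $R$ with $y_j=z_j$;
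- $E_j^-(R)$, the set of $\bar t_j$-values of tuples in $R$ with $y_j\ne z_j$;
- $J(R)$, the set of $x$-values of tuples in $R$.

These operations commute with unions and with permutations of $A$. Put $T(R)=(A,E_1^+(R),\dots,E_q^+(R))$. Say that $R$ *overlaps* if $E_j^+(R)\cap E_j^-(R)\ne\emptyset$ for some $j$.

Define $(A,R)\in D_\Gamma$ iff both of the following hold:

- $E_j^+(R)\cup E_j^-(R)=A^{|\bar t_j|}$ for every $j$.
- Either $R$ overlaps, or else $T(R)\models\Gamma$ and, in $T(R)$, the set $J(R)$ is a branch or has a listed section.

This is a first-order dependency, and a sentence defining it is computable from $\Gamma$.

### When these dependencies preserve first-orderness

We use a standard consequence of recursive saturation.

**Lemma 9.** Let $(\mathfrak A,U_1,\dots,U_r)$ be countable and recursively saturated, with no $U_i$ definable in $\mathfrak A$. For every finite tuple $\bar a$, some automorphism $h$ of $\mathfrak A$ fixes $\bar a$ and satisfies $hU_i\ne U_i$ for all $i$.

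*Proof.* Start with the identity map on $\bar a$ and treat the $U_i$ in turn. Suppose the current finite elementary map is $\bar c\mapsto\bar d$. Extend it to an automorphism $g$ of $\mathfrak A$.

No finite set of formulas over $\bar c$ determines membership in $U_i$. By recursive saturation, there are $\bar t\in U_i$ and $\bar t'\notin U_i$ with the same type over $\bar c$ in $\mathfrak A$. Both $(\bar c,\bar t)\mapsto(\bar d,g\bar t)$ and $(\bar c,\bar t')\mapsto(\bar d,g\bar t)$ are elementary. One of them changes membership in $U_i$, and we continue with that one.

After $r$ steps, extend the resulting map to an automorphism. ∎

**Proposition 10.** Let $\mathcal G$ be a set of tree sentences. Suppose that for any finitely many structures, each a model of some member of $\mathcal G$, there is a $c\ge2$ such that all of them satisfy $\mathrm{List}_c$. Then $\mathcal L\cup\{D_\Gamma:\Gamma\in\mathcal G\}$ is fully first order.

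*Proof.* We verify the hypothesis of Lemma 6. Let $(\mathfrak M,X,\bar R)$ be countable and recursively saturated, with $\bar R$ a good trace. Definability and automorphisms refer to $\mathfrak A=(\mathfrak M,X)$. Automorphisms preserve each domain $A_i$.

**Step 1: sufficient conditions for an anchor.** Let $R\subseteq A^n$ be good for an occurrence of $D_\Gamma$ with domain $A$. It has an anchor in each of the following cases.

(a) *$R$ overlaps.* Then $A^n$ is an anchor.

(b) *$R$ does not overlap, the relations of $T(R)$ are definable, and $J(R)$ is definable or has a listed section $W$.*

If $J(R)$ is definable, put $C=J(R)$. Otherwise let $C$ be the set of elements comparable with an element of $W$. In either case $C$ is definable. Let $B$ consist of the tuples in $A^n$ such that
$$x\in C\quad\text{and}\quad \bar t_j\in E_j^+(R)\leftrightarrow y_j=z_j\ \text{ for all }j.$$
Then $B$ is definable and contains $R$. If $R\subseteq S\subseteq B$, then $E_j^\pm(S)=E_j^\pm(R)$ and $J(R)\subseteq J(S)\subseteq C$. So either $J(S)=J(R)$, or $W$ is a listed section of $J(S)$. Thus $S$ is good, and $B$ is an anchor.

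**Step 2: the remaining components.** Components belonging to atoms from $\mathcal L$ have anchors. By Step 1, a component $R_i$ without an anchor does not overlap and is of one of two types.

- *Type I.* Some $E_j^+(R_i)$ is not definable. Let $U_i$ be such a relation.
- *Type II.* The structure $T_i=T(R_i)$ is definable, and $U_i=J(R_i)$ is an undefinable branch of it.

Fix anchors for all other components. Choose a finite tuple $\bar a$ over which these anchors and all the $T_i$ are defined. By hypothesis, choose $c\ge 2$ such that every $T_i$ satisfies $\mathrm{List}_c$.

**Step 3: choosing automorphisms.** We construct automorphisms $g_0,\dots,g_{c+1}$ fixing $\bar a$. For $i$ of type II, each $b^i_m:=g_mU_i$ will then be a branch of $T_i$.

Let $g_0$ be the identity. By Lemma 9, choose $g_1$ fixing $\bar a$ with $g_1U_i\ne U_i$ for all $i$ of either type.

Suppose $g_0,\dots,g_m$ have been chosen, where $1\le m\le c+1$, and that $b^i_0,\dots,b^i_m$ are distinct for each $i$ of type II. Choose a level $L^i_m$ of $T_i$ on which these branches have distinct nodes, with $L^i_{m-1}\preceq L^i_m$ if $m>1$.

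If $m=c+1$, stop. Otherwise put $p=1$ if $m<c$, and $p=0$ if $m=c$. By Lemma 9, choose $h$ that moves every $U_i$ but fixes $\bar a$ and all the elements
$$g_p^{-1}\big(b^i_p(L^i_m)\big)\in U_i\qquad(i\text{ of type II}).$$
Put $g_{m+1}=g_ph$. Then $b^i_{m+1}\ne b^i_p$, but these two branches agree on $L^i_m$. So $b^i_{m+1}$ also differs from all the other earlier branches, and the construction continues.

For $i$ of type II, let
$$W_i=\{b^i_m(L^i_{c+1}):0\le m\le c+1\}.$$
In terms of the indices $m$, the levels $L^i_1$ and $L^i_c$ induce on $W_i$ the partitions
$$\big\{\{0,c+1\},\{1,\dots,c\}\big\}\quad\text{and}\quad\big\{\{0,c+1\},\{1\},\dots,\{c\}\big\}.$$
Thus $W_i$ has shape $c$, and so it is listed in $T_i$.

**Step 4: an anchored trace.** By Lemma 5(a), $\bar R'=\bigcup_mg_m\bar R$ is a trace on $X$. Each of its components has an anchor:

- If $R_i$ had a chosen anchor $B_i$, every $g_m$ preserves $B_i$. So $R_i\subseteq R'_i\subseteq B_i$, and $B_i$ is an anchor for $R'_i$.
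- In type I, $E_j^+(R'_i)$ contains the two distinct relations $U_i$ and $g_1U_i$, while $E_j^-(R'_i)$ contains their complements. So $R'_i$ overlaps. It is good, and case (a) applies.
- In type II, $E_j^\pm(R'_i)=E_j^\pm(R_i)$ for all $j$. The set $J(R'_i)=\bigcup_mb^i_m$ has the listed section $W_i$. So $R'_i$ is good, and case (b) applies.

Lemma 6 completes the proof. ∎

### When they do not

Regard $\omega^{<\omega}$ as a levelled tree, with the prefix order and with levels determined by length.

**Proposition 11.** Let $T_1,\dots,T_r$ be expansions of $\omega^{<\omega}$ that satisfy tree sentences $\Gamma_1,\dots,\Gamma_r$ respectively. Suppose there is no set that has a listed section in each $T_s$. Then $\{D_{\Gamma_1},\dots,D_{\Gamma_r}\}$ is not strongly first order.

*Proof.* Let $\mathfrak T$ be the expansion of $\omega^{<\omega}$ by the relations $E_j^s$ of all the $T_s$, under separate names. Let $\Theta_s(x)$ be
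$$\forall\bar t_1\dots\bar t_q\ \exists y_1z_1\dots y_qz_q\ \Big(\bigwedge_j(E^s_j\bar t_j\leftrightarrow y_j=z_j)\ \wedge\ D_{\Gamma_s}(\bar t_1,y_1,z_1,\dots,\bar t_q,y_q,z_q,x)\Big),$$
with the first-order conjunct written in negation normal form.

On a nonempty team $X$, there are choices of the $y_j,z_j$ satisfying the first conjunct. Every such choice produces a relation $R$ at the dependency atom for which $E_j^+(R)=E_j^s$, the set $E_j^-(R)$ is its complement, and $J(R)=X(x)$. So $\Theta_s$ holds on $X$ iff $X(x)$ is a branch or has a section listed in $T_s$. By hypothesis, $\bigwedge_s\Theta_s$ therefore holds on $X$ iff $X(x)$ is a branch.

Let $H$ be a new unary predicate. The sentence
$$\Phi:=\forall u\,\exists x\,\Big(x\sim u\wedge Hx\wedge\bigwedge_s\Theta_s(x)\Big)$$
holds in $(\mathfrak T,H)$ iff $H$ contains a branch. By (F2), the set of such $H$ is not Borel.

On the fixed countable structure $\mathfrak T$, every first-order sentence defines a Borel set of predicates $H$, since quantifiers become countable unions and intersections. Hence $\Phi$ is not equivalent to a first-order sentence. ∎

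## 6. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* For $c\in\{2,3\}$, let $\Gamma_c$ be the conjunction of the levelled tree axioms and $\mathrm{List}_c$. Put $D=D_{\Gamma_2}$ and $D'=D_{\Gamma_3}$. Proposition 10 applies to each of $\{\Gamma_2\}$ and $\{\Gamma_3\}$. So $\mathcal L\cup\{D\}$ and $\mathcal L\cup\{D'\}$ are fully first order.

The tree $\omega^{<\omega}$ has countably infinitely many sets of each shape. It therefore has an expansion $T_c\models\Gamma_c$ that lists exactly the sets of shape $c$. By Lemma 8, no set has listed sections in both $T_2$ and $T_3$. By Proposition 11, $\{D,D'\}$ is not strongly first order.

Finally, suppose both dependencies were definable in $\mathrm{FO}(\mathcal E,\sqcup)$ for a strongly first-order family $\mathcal E$. Substituting the definitions and moving $\sqcup$ outwards would make every $\mathrm{FO}(D,D')$ sentence equivalent to a first-order sentence. This is a contradiction. ∎

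*Proof of Theorem 4.* Let $N$ be a unary predicate. Let $\Sigma$ be the recursive theory in the signature $\{\le,\sim,\varepsilon,N\}$ consisting of the levelled tree axioms, axioms saying that the domain is infinite, and
$$|N|\ge c'\ \to\ (\mathrm{List}_c\vee\mathrm{List}_{c'})\qquad(2\le c<c').$$
By (F3), fix a sentence $\sigma$ whose models have exactly the models of $\Sigma$ as their reducts.

Let $\mathsf Q$ be Robinson arithmetic, written relationally in fresh symbols. Let $\mathrm{Halt}(e,y)$ be a $\Sigma_1$ formula expressing that Turing machine $e$ halts on input $y$. For each $e$, put
$$\gamma_e:=\mathsf Q\wedge\exists y\,\big(\neg\mathrm{Halt}(e,y)\wedge\forall x\,(Nx\leftrightarrow\exists z\ z+x=y)\big),\qquad\Delta_e:=\sigma\wedge\gamma_e.$$
The tree sentences $\Delta_e$ share one finite signature. So the dependencies $D_{\Delta_e}$ have a fixed arity, and their defining sentences are computable from $e$.

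*Suppose machine $e$ halts on every input.* Since $\mathsf Q$ proves all true $\Sigma_1$ sentences, the witness $y$ is nonstandard in every model of $\gamma_e$. In a model of $\mathsf Q$, every numeral lies below every nonstandard element, so $N$ is infinite.

Each model of $\Delta_e$ therefore fails $\mathrm{List}_c$ for at most one $c$. Hence any finitely many models satisfy a common $\mathrm{List}_c$. By Proposition 10, $D_{\Delta_e}$ is strongly first order and relativizable.

*Suppose machine $e$ fails to halt on some input.* The standard model of arithmetic then gives a model of $\gamma_e$ with $N$ finite. Transfer it by a bijection to the set $\omega^{<\omega}$, and put $d=\max(2,|N|)$.

For each $s\in\{2,\dots,d\}$, add the standard tree structure and a relation $\varepsilon$ listing exactly the empty set and the sets with shapes in $\{2,\dots,d\}\setminus\{s\}$. This satisfies $\Sigma$: if $2\le c<c'\le|N|$, both numbers are at most $d$, and one differs from $s$. So it expands to a model $T_s$ of $\Delta_e$.

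If a set had a listed section in every $T_s$, then by Lemma 8 these sections would have one common shape $c\in\{2,\dots,d\}$. But $T_c$ lists no set of shape $c$. By Proposition 11, $D_{\Delta_e}$ is not strongly first order.

We have reduced the $\Pi^0_2$-complete set of total machines to both sets of sentences in the theorem.

Finally, suppose a recursively enumerable set of sentences defined exactly the dependencies in either class. Logical equivalence is recursively enumerable, so the set of all sentences defining members of that class would be recursively enumerable too. This contradicts $\Pi^0_2$-hardness. ∎
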